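\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The entropy of a complex network, by exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider large simple graphs with prescribed edge and triangle
densities. Radin and Sadun showed that their entropy density is minus
the minimum of a rate function over the graphons with those densities.
We give a short proof from first principles. In the infinite node limit
of the uniformly random constrained graph, we take the conditional
probability of one edge given all the others, and show that it defines
an optimizing graphon. The proof needs no large deviation principle,
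regularity lemma, cut metric or compactness theorem for graphons.
\end{abstract}

\maketitle

\section{Introduction}

Graphs with constrained subgraph densities form the microcanonical
counterpart of the exponential random graph models of \cite{St, CD}.
Radin and Sadun \cite{RS} studied the case in which the constraints are
on edges and triangles. Their analysis of its phase transitions rests on
one formula, Theorem 3.1 of \cite{RS}, which turns the problem of
counting graphs into an optimization problem for graphons. The purpose
of this note is to prove that formula directly.

Let us fix the notation. For a simple graph $G$ on $n$ labelled vertices,
$e(G)$ is the number of edges divided by $\binom n2$, and $t(G)$ is the
number of triangles divided by $\binom n3$. A pair $(e,t)$ is
\emph{possible} if it is the limit of $(e(G),t(G))$ along some sequence
of graphs with $n\to\infty$. Let $Z^{n,\delta}_{e,t}$ count the graphs on
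$n$ vertices with
\begin{equation}\label{window}
|e(G)-e|<\delta \quad\hbox{and}\quad |t(G)-t|<\delta,
\end{equation}
and put $s^{n,\delta}_{e,t}=n^{-2}\ln Z^{n,\delta}_{e,t}$, with
$\ln 0=-\infty$. By monotonicity in $\delta$ we may define
\begin{equation}
\underline s=\lim_{\delta\to0^+}\liminf_{n\to\infty}s^{n,\delta}_{e,t},
\qquad
\overline s=\lim_{\delta\to0^+}\limsup_{n\to\infty}s^{n,\delta}_{e,t}.
\end{equation}
As in \cite{RS}, part of the theorem is that these agree, and the
\emph{entropy density} $s_{e,t}$ is their common value. (We also show
that the limit in $n$ itself exists for all but countably many $\delta$.)

The proof in \cite{RS} quotes the large deviation principle of
Chatterjee and Varadhan \cite{CV}, which in turn is built on
Szemer\'edi's regularity lemma and on the compactness of the space of
graphons in the cut metric \cite{LS}. Compactness is then used again,
with the lower semicontinuity of the rate function, to send $\delta$ to
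zero. Hatami, Janson and Szegedy \cite{HJS} bound the growth of an
arbitrary class of graphs by the entropy of its limits, also within the
cut metric theory; their Theorem 1.1 contains the upper bound proved
below. Regularity can be avoided at finite $n$ by nonlinear large
deviations \cite{ChD}, or by the entropy method of Kozma and Samotij
\cite{KS}, which is the closest to ours. To bound the number of graphs
with few triangles, they condition on the edges meeting a small set of
vertices, and use Pinsker's inequality to show that the three edges of a
typical remaining triple are nearly independent. Such finite arguments end with
weighted graphs that satisfy the constraints approximately. One must
still produce a graphon that satisfies them exactly.

We use the conditioning of \cite{KS}, but on an infinite set of vertices,
after passing to the infinite node limit. The approximate independence
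then becomes exact, for a reason that takes a few lines, and the
conditional edge probability is already the graphon we want. The
ingredients are known. Exchangeable limits of graphs are developed in
\cite{Ta, DJ, Au}, and Section 2 is a fragment of the standard proof of
the Aldous--Hoover theorem \cite{Al1, Ho}; see \cite{Ka, Au}. The lower
bound uses the entropy of a graph sampled from a graphon, as in
\cite{Al2, Ja, HJS}. Our contribution is to combine them so that a single
construction gives the upper bound, the exact constraints and the
existence of an optimizer.

We assume only textbook probability: Kolmogorov's extension theorem,
conditional distributions, martingale convergence, and three properties
of the Shannon entropy $H$. These are the chain rule, the fact that
conditioning cannot increase $H$, and the bound $H\le\ln m$ for a
variable with $m$ values, with equality in the uniform case.

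\section{Graphons and exchangeable graphs}

A \emph{graphon} is a symmetric measurable function
$g:[0,1]^2\to[0,1]$. Its densities and its rate function are
\begin{gather*}
e(g)=\iint g(x,y)\,dx\,dy,\qquad
t(g)=\iiint g(x,y)g(y,z)g(z,x)\,dx\,dy\,dz,\\
I(g)=\iint I_0(g(x,y))\,dx\,dy,\qquad
I_0(u)=\tfrac12\,[u\ln u+(1-u)\ln(1-u)].
\end{gather*}
Here $I_0(0)=I_0(1)=0$, so $I_0$ is continuous on $[0,1]$, and $-2I_0(u)$
is the entropy of a coin with bias $u$.

Let $X$ be a random simple graph with vertex set $\ZZ$, described by its
edge indicators $X_{uv}=X_{vu}$, $u\ne v$. Throughout this section $X$ is
\emph{exchangeable}: for each injection $\pi:\ZZ\to\ZZ$, the graph
$X^\pi_{uv}=X_{\pi(u)\pi(v)}$ has the same law as $X$. Think of
$B=\{0,-1,-2,\dots\}$ as a bath of vertices, and write
\[
\omega=(X_{uv})_{u,v\in B},\qquad \xi_i=(X_{iu})_{u\in B}\quad(i\ge1)
\]
for the graph inside the bath and the neighborhood of $i$ in the bath.
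The first lemma says that once the bath has been observed, further
vertices carry no new information. Its proof is the contraction argument
of \cite[Lemma 1.3]{Ka}.

\begin{lem}\label{bath}
Almost surely,
\begin{align}
\EE[X_{12}\mid\hbox{\rm all other edge indicators}]
 &=\EE[X_{12}\mid\omega,\xi_1,\xi_2],\label{edge}\\
\EE[f(\xi_1)\mid X_{uv}:u,v\ne1]&=\EE[f(\xi_1)\mid\omega],\label{vertex}
\end{align}
for every real function $f$ of finitely many coordinates of $\xi_1$.
\end{lem}

\begin{proof}
Take $S=\{1,2\}$ and $Y=X_{12}$ for \eqref{edge}, and $S=\{1\}$ and
$Y=f(\xi_1)$ for \eqref{vertex}. For $V\subseteq\ZZ$ let $\cF_V$ be
generated by the $X_{uv}$ with $u,v\in V$ and $\{u,v\}\not\supseteq S$.
In both cases the claim is that
$\EE[Y\mid\cF_\ZZ]=\EE[Y\mid\cF_{B\cup S}]$.

Since $B$ is infinite, there is a bijection $\pi:\ZZ\to B\cup S$ that
fixes each vertex of $S$ and each of the finitely many vertices on which
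$Y$ depends. Replacing $X$ by $X^\pi$ preserves the law, leaves $Y$
unchanged, and turns $\cF_\ZZ$ into $\cF_{B\cup S}$. So the two
conditional expectations have the same $L^2$ norm. As
$\cF_{B\cup S}\subseteq\cF_\ZZ$, the second is an orthogonal projection of
the first. They are therefore equal.
\end{proof}

Let $W$ denote the conditional probability \eqref{edge}. We now read it
as a graphon.

\begin{lem}\label{graphon}
There are graphons $g_\omega$, indexed by the values of $\omega$, such
that almost surely
\begin{gather*}
e(g_\omega)=\EE[X_{12}\mid\omega],\qquad
t(g_\omega)=\EE[X_{12}X_{13}X_{23}\mid\omega],\\
I(g_\omega)=\EE[I_0(W)\mid\omega].
\end{gather*}
\end{lem}

\begin{proof}
Write $W=w(\omega,\xi_1,\xi_2)$, with $w$ a Borel function into $[0,1]$.
Interchanging the vertices $1$ and $2$ shows that $w(\omega,\xi_2,\xi_1)$
is another version of $W$, so after averaging the two we may assume that
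$w$ is symmetric in its last two arguments. By \eqref{edge} and
exchangeability, $W_{ij}=w(\omega,\xi_i,\xi_j)$ is the conditional
expectation of $X_{ij}$ given all other edge indicators. No $W_{ij}$
involves $X_{12}$, $X_{13}$ or $X_{23}$, so we can replace these three
variables one at a time:
\begin{equation}\label{replace}
\begin{split}
\EE[X_{12}X_{13}X_{23}\mid\omega]
&=\EE[W_{12}X_{13}X_{23}\mid\omega]\\
&=\EE[W_{12}W_{13}X_{23}\mid\omega]
=\EE[W_{12}W_{13}W_{23}\mid\omega].
\end{split}
\end{equation}
Likewise $\EE[X_{12}\mid\omega]=\EE[W_{12}\mid\omega]$.

By \eqref{vertex}, $\xi_1$ is independent of $(\xi_2,\xi_3)$ given
$\omega$. Permuting $1,2,3$, we see that given $\omega$ the variables
$\xi_1,\xi_2,\xi_3$ are independent with a common law $\mu_\omega$ on
$\{0,1\}^B$. Choose a Borel map $\phi_\omega:[0,1]\to\{0,1\}^B$ carrying
Lebesgue measure to $\mu_\omega$. (Identify $\{0,1\}^B$ with the Cantor
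set and use the quantile function.) Put
\[
g_\omega(x,y)=w(\omega,\phi_\omega(x),\phi_\omega(y)).
\]
The integrals defining $e(g_\omega)$, $t(g_\omega)$ and $I(g_\omega)$ are
then the conditional expectations, given $\omega$, of $W_{12}$,
$W_{12}W_{13}W_{23}$ and $I_0(W_{12})$.
\end{proof}

\section{The variational formula for the entropy density}

\begin{thm}[Radin and Sadun]\label{main}
Let $(e,t)$ be possible. Then $\underline s=\overline s$, and their
common value is
\[
s_{e,t}=-\min\{I(g): g\hbox{ a graphon},\ e(g)=e,\ t(g)=t\}.
\]
In particular, the minimum is attained.
\end{thm}

\begin{proof}
We will prove the following two statements.

\smallskip
\noindent{\bf (A)} {\it If $e(g)=e$ and $t(g)=t$, then
$\liminf_n s^{n,\delta}_{e,t}\ge-I(g)$ for every $\delta>0$.}

\smallskip
\noindent{\bf (B)} {\it Let $\cA_j$ be a nonempty set of graphs on $n_j$
vertices, closed under relabelling, where $n_j\to\infty$. Suppose that
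$(e(G),t(G))\to(e,t)$ as $j\to\infty$, uniformly over $G\in\cA_j$. Then
some graphon $g_*$ has $e(g_*)=e$, $t(g_*)=t$ and
$-I(g_*)\ge\limsup_j n_j^{-2}\ln|\cA_j|$.}

\smallskip
These give the theorem. Since $(e,t)$ is possible,
$0\le\overline s\le\frac12\ln2$. Choose $n_j\ge j$ with
$s^{n_j,1/j}_{e,t}\ge\overline s-1/j$, and apply (B) to the graphs counted
by $Z^{n_j,1/j}_{e,t}$. Together with (A), this gives
\[
-I(g)\le\underline s\le\overline s\le-I(g_*)
\]
for every graphon $g$ with densities $(e,t)$. So $g_*$ is a minimizer,
and taking $g=g_*$ gives equality throughout.

\medskip
\noindent{\it Proof of} (A).
Pick $x_1,\dots,x_n$ independently and uniformly in $[0,1]$. Given these,
form $G$ by joining each pair $u,v$ independently with probability
$g(x_u,x_v)$. Then $e(G)$ and $t(G)$ have means $e$ and $t$. Their
variances are $O(1/n)$, because disjoint sets of vertices span
independent subgraphs. By Chebyshev's inequality, the probability $p_n$
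that \eqref{window} fails tends to $0$. For large $n$,
\[
-n(n-1)I(g)=H(G\mid x_1,\dots,x_n)\le H(G)
\le\ln2+\ln Z^{n,\delta}_{e,t}+p_n\binom n2\ln2,
\]
where the last step is the chain rule, revealing first whether
\eqref{window} holds. Divide by $n^2$ and let $n\to\infty$.

\medskip
\noindent{\it Proof of} (B).
Pass to a subsequence along which $n_j^{-2}\ln|\cA_j|$ converges to its
upper limit $\sigma$. Let $X^j$ be uniformly distributed on $\cA_j$, with
its vertices labelled by the $n_j$ consecutive integers starting at
$-\lfloor n_j/2\rfloor$. The law of $X^j$ is invariant under relabelling.
By a diagonal argument we may assume that, for each finite subset of
$\ZZ$, the law of the subgraph induced on it converges. By Kolmogorov's
theorem the limits define a random graph $X$ on $\ZZ$, which is
exchangeable. Let $g_\omega$ be the graphons of Lemma \ref{graphon}, and
let $B_k$ consist of the first $k$ vertices of the bath.

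First we check the constraints. Let $C$ be an event determined by the
edges inside $B_k$. By symmetry, $\EE[1_C(X^j)X^j_{12}X^j_{13}X^j_{23}]$ is
unchanged if we replace the product of the three edges by its average
over all triples of vertices outside $B_k$. This average is within
$3k/n_j$ of $t(X^j)$, so it tends uniformly to $t$. Hence
\[
\EE[1_C(X)X_{12}X_{13}X_{23}]=t\,\PP(X\in C).
\]
As $k$ varies these events form an algebra generating the $\sigma$-field
of $\omega$, so $\EE[X_{12}X_{13}X_{23}\mid\omega]=t$. Averaging over pairs
gives $\EE[X_{12}\mid\omega]=e$ in the same way. Thus
\begin{equation}\label{constraints}
e(g_\omega)=e\quad\hbox{and}\quad t(g_\omega)=t\quad\hbox{almost surely.}
\end{equation}

Next we bound the entropy, by the chain rule as in \cite{KS}. Let
$\eta_k(G)$ list the edge indicators of a graph $G$ inside
$B_k\cup\{1,2\}$, omitting the pair $\{1,2\}$. Reveal first the indicators
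of $X^j$ with an endpoint in $B_k$. There are at most $kn_j$ of them, and
they include $\eta_k(X^j)$. Given them, each remaining indicator has, by
symmetry, the same conditional entropy as $X^j_{12}$. Therefore
\[
\ln|\cA_j|=H(X^j)\le kn_j\ln2+\binom{n_j}2H\big(X^j_{12}\mid\eta_k(X^j)\big).
\]
The last entropy is a continuous function of the law of finitely many
indicators. Dividing by $n_j^2$ and letting $j\to\infty$, we get
\[
\sigma\le\tfrac12H\big(X_{12}\mid\eta_k(X)\big)
=-\EE\,I_0\big(\EE[X_{12}\mid\eta_k(X)]\big).
\]
As $k\to\infty$ the lists $\eta_k(X)$ increase to $(\omega,\xi_1,\xi_2)$,
so the martingale $\EE[X_{12}\mid\eta_k(X)]$ converges almost surely to
$W$. By bounded convergence and Lemma \ref{graphon},
\begin{equation}\label{mean}
\sigma\le-\EE\,I_0(W)=-\EE\,I(g_\omega).
\end{equation}
So $-I(g_\omega)\ge\sigma$ with positive probability. Choose such an
$\omega$ that also satisfies \eqref{constraints}, and set $g_*=g_\omega$.
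\end{proof}

Statements (A) and (B) also show that the possible pairs are exactly the
pairs $(e(g),t(g))$. They give a little more about the limit in $n$, which
is not needed for the theorem.

\begin{cor}
If $(e,t)$ is possible, then $\lim_n s^{n,\delta}_{e,t}$ exists for all but
countably many $\delta>0$.
\end{cor}

\begin{proof}
Let $m(\delta)$ be the supremum of $-I(g)$ over graphons with
$|e(g)-e|<\delta$ and $|t(g)-t|<\delta$. Applying (A) in a small window
around each such $(e(g),t(g))$ gives
$\liminf_n s^{n,\delta}_{e,t}\ge m(\delta)$. For the other direction, the
pair $(e(G),t(G))$ takes at most $n^5$ values. Among the graphs satisfying
\eqref{window} keep only those with the most frequent value, which
changes $s^{n,\delta}_{e,t}$ by $o(1)$. Apply (B) along a subsequence that
realizes the upper limit and on which this value converges. We obtain
$\limsup_n s^{n,\delta}_{e,t}\le m(\delta')$ for every $\delta'>\delta$. So
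the limit exists wherever the monotone function $m$ is continuous.
\end{proof}

\section{Conclusion}

The proof replaces the cut metric theory by Lemma \ref{bath}. The usual
route approximates each graph by a step function, counts the graphs near
each step function, controls the change in triangle density, and extracts
a limit on which the rate function does not jump up. Here the only
subsequential limit of random graphs is taken in finite-dimensional
distributions, and the identities that follow it are exact. The optimizer
also acquires a meaning in the ensemble itself. For the sets $\cA_j$ used
in Theorem \ref{main}, the constraints \eqref{constraints} give
$-I(g_\omega)\le s_{e,t}$ almost surely, while \eqref{mean} gives the
reverse inequality on average. So almost every $g_\omega$ is an optimizer.

Triangles entered only in the variance bound in (A), the replacement
\eqref{replace}, and the averaging that led to \eqref{constraints}. Each
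of these works for any fixed simple graph, so the same proof applies to
any finite list of subgraph densities. On the other hand, unlike
\cite{ChD, KS}, the argument gives no rate of convergence. Nor does it
identify the optimizing graphons, which is the subject of the later
sections of \cite{RS}.

\begin{thebibliography}{ChD}

\bibitem[Al1]{Al1} D.J. Aldous, Representations for partially exchangeable
arrays of random variables, J. Multivariate Anal. 11 (1981) 581--598.

\bibitem[Al2]{Al2} D.J. Aldous, Exchangeability and related topics, in
\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII, Lecture Notes in
Math. 1117, Springer, Berlin, 1985, pp. 1--198.

\bibitem[Au]{Au} T. Austin, On exchangeable random variables and the
statistics of large graphs and hypergraphs, Probab. Surv. 5 (2008)
80--145, arXiv:0801.1698.

\bibitem[CD]{CD} S. Chatterjee and P. Diaconis, Estimating and
understanding exponential random graph models, Ann. Statist. 41 (2013)
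2428--2461.

\bibitem[ChD]{ChD} S. Chatterjee and A. Dembo, Nonlinear large deviations,
Adv. Math. 299 (2016) 396--450, arXiv:1401.3495.

\bibitem[CV]{CV} S. Chatterjee and S.R.S. Varadhan, The large deviation
principle for the Erd\H{o}s-R\'enyi random graph, Eur. J. Comb. 32 (2011)
1000--1017, arXiv:1008.1946.

\bibitem[DJ]{DJ} P. Diaconis and S. Janson, Graph limits and exchangeable
random graphs, Rend. Mat. Appl. (7) 28 (2008) 33--61.

\bibitem[HJS]{HJS} H. Hatami, S. Janson and B. Szegedy, Graph properties,
graph limits, and entropy, J. Graph Theory 87 (2018) 208--229. Theorem
numbers refer to arXiv:1312.5626.

\bibitem[Ho]{Ho} D.N. Hoover, Relations on probability spaces and arrays
of random variables, preprint, Institute for Advanced Study, Princeton,
1979.

\bibitem[Ja]{Ja} S. Janson, Graphons, cut norm and distance, couplings and
rearrangements, New York J. Math. Monographs 4, 2013, Appendix D.2.

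\bibitem[Ka]{Ka} O. Kallenberg, Probabilistic Symmetries and Invariance
Principles, Springer, New York, 2005.

\bibitem[KS]{KS} G. Kozma and W. Samotij, Lower tails via relative entropy,
Ann. Probab. 51 (2023) 665--698, arXiv:2104.04850.

\bibitem[LS]{LS} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the
analyst, Geom. Funct. Anal. 17 (2007) 252--270.

\bibitem[RS]{RS} C. Radin and L. Sadun, Phase transitions in a complex
network, J. Phys. A 46 (2013) 305002, arXiv:1301.1256.

\bibitem[St]{St} D. Strauss, On a general class of models for interaction,
SIAM Rev. 28 (1986) 513--527.

\bibitem[Ta]{Ta} T. Tao, A correspondence principle between (hyper)graph
theory and probability theory, and the (hyper)graph removal lemma,
J. Anal. Math. 103 (2007) 1--45.

\end{thebibliography}

\end{document}
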